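\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\Tot}{\mathsf{TotRegret}}
\newcommand{\Comp}{\mathsf{CompRegret}}
\newcommand{\SubG}{\mathsf{SubG}}
\newcommand{\SubW}{\mathsf{SubW}}
\newcommand{\Mom}{\mathsf{Mom}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\hat}{\widehat}
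\renewcommand{\tilde}{\widetilde}

\title{Sharp regret for function estimation in the normal means model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret of empirical Bayes estimation of $\ell(\theta_1),\dots,\ell(\theta_n)$ from observations $X_i\sim\calN(\theta_i,I_d)$, where $\ell$ is a polynomial of degree $k$. For subgaussian priors and $d=1$, Kang, Polyanskiy and Teh placed the total regret between $(\log n)^{k+1}$ and $(\log n)^{k+2}(\log\log n)^{2k}$. Even for $k=1$, the best known bounds differed by a factor $(\log\log n)^2$. We prove that the answer is $\Theta((\log n)^{k+d})$ for all $k$ and $d$. We also find the exact order for sub-Weibull priors of every exponent, for priors with a bounded moment, and for priors on a ball of any radius $h\ge1$. The last result holds in the compound decision problem as well. Finally, we show that the iterated logarithms in the known inequality between regret and Hellinger distance cannot be removed. Our estimator avoids that inequality. It is a weighted polynomial series estimator, whose variance depends on a Schatten norm of the differentiation operator and not on its operator norm.
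\end{abstract}

\tableofcontents

\section{Introduction}

In the normal means model of empirical Bayes (EB) \cite{Rob51,Rob56}, latent parameters $\theta_1,\dots,\theta_n\in\R^d$ are drawn independently from an unknown prior $\pi$, and one observes $X_i\sim\calN(\theta_i,I_d)$. Kang, Polyanskiy and Teh \cite{KPT26} studied how well $\ell(\theta_1),\dots,\ell(\theta_n)$ can be estimated for a known function $\ell$. The benchmark is the oracle rule $t_\pi(x)=\E_\pi[\ell(\theta)\mid X=x]$. The excess of squared error over this benchmark, summed over the $n$ coordinates, is the \emph{total regret}.

For $d=1$ and $\ell(\theta)=\theta^k$, the following is known about the minimax total regret:
\begin{itemize}
\item Bounded priors: $\Theta((\frac{\log n}{\log\log n})^{k+1})$ \cite{PW21,CW26,KPT26}.
\item Subgaussian priors: $\Omega((\log n)^{k+1})$ and $O((\log n)^{k+2}(\log\log n)^{2k})$ \cite[Theorem 2]{KPT26}.
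\item Subgaussian priors, $k=1$: $\Omega((\log n)^2)$ \cite{PW21} and $O((\log n)^2(\log\log n)^2)$ \cite{HM26}.
\end{itemize}
These upper bounds are proved by estimating the marginal density $f_\pi$ in Hellinger distance and then converting the error into regret. For two subgaussian priors whose marginals are at Hellinger distance $\epsilon$, the conversion reads \cite[Theorem 3]{CW26}, \cite[Theorem 7]{KPT26}
\begin{equation}\label{eq:RH}
\int (t_{\pi'}-t_\pi)^2f_\pi\;\lesssim\;\epsilon^2\Big(\log\frac1\epsilon\Big)^k\Big(\log\log\frac1\epsilon\Big)^{2k}.
\end{equation}
At the optimal rate $\epsilon^2\asymp(\log n)/n$, this leaves a gap of $(\log\log n)^{2k}$. We show that the iterated logarithms are necessary in \eqref{eq:RH} but are absent from the minimax regret.

\textbf{Contributions.} Let $\ell$ be any polynomial of degree $k\ge1$ on $\R^d$.
\begin{enumerate}
\item \textit{Subgaussian priors.} The minimax total regret is $\Theta((\log n)^{k+d})$. For the classical problem of estimating scalar means it is $\Theta((\log n)^2)$.
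\item \textit{Other tails.} The minimax total regret is
\begin{itemize}
\item $\Theta((\log n)^{1+d/2+(2k+d-2)/\alpha})$ for tails $e^{-t^\alpha}$ with $\alpha\le2$;
\item $\Theta((\frac{\log n}{\log\log n})^{k+d})$ for tails $e^{-t^\alpha}$ with $\alpha>2$;
\item $\Theta(n^{(2k+d-2)/(p+d)})$ under a bound on the $p$-th moment, where $p>0$ and $p\ge 2k-2$.
\end{itemize}
\item \textit{Bounded priors and the compound problem.} We find the minimax regret on a ball of radius $h$, uniformly over $h\ge1$, for random and for deterministic parameters. For fixed $h$, the compound regret is $\Theta((\frac{\log n}{\log\log n})^{k+d})$. Its order was left open in \cite{KPT26}. We settle the Poisson version too.
\item \textit{Regret versus Hellinger distance.} Inequality \eqref{eq:RH} is sharp for every $k$.
\end{enumerate}

The upper bounds start from an observation of Chen and Wu \cite{CW26}. On polynomials of degree at most $q$ with a weighted $L_2$ norm, differentiation is a triangular matrix whose symmetric part is given by integration by parts. For the weights relevant here, the symmetric part has norm $O(\sqrt q)$. The operator norm of the full matrix can be larger by a factor $\log q$, which is the loss in \eqref{eq:RH}. Its Schatten norms of finite order suffer no such loss. We therefore use a linear estimator, whose noise is spread over all directions, and we learn the weight from a crude pilot estimate. The lower bounds follow the perturbation scheme of \cite{PW21,KPT26}, with the van Trees inequality replacing Assouad's lemma.

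\textbf{Paper organization.} Section~\ref{sec:main} defines the estimators and states the results. Section~\ref{sec:prelim} collects some elementary lemmas. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. Appendix~\ref{app:RH} proves that \eqref{eq:RH} is sharp, and Appendix~\ref{app:poisson} treats the Poisson compound problem.

\section{Main results}\label{sec:main}

\subsection{Empirical Bayes task}

Fix $d\ge1$ and a real polynomial $\ell$ on $\R^d$ of degree exactly $k\ge1$. Let $\varphi$ be the density of $Z\sim\calN(0,I_d)$. Write $\varphi_\theta=\varphi(\cdot-\theta)$ and $f_\pi=\int\varphi_\theta\,d\pi(\theta)$.

\begin{definition}[Total regret]
Let $\mmse(\pi)=\E_\pi(t_\pi(X)-\ell(\theta))^2$. For an estimator $\hat T=(\hat T_i(X_1^n))_{i\le n}$ and a class $\calG$ of priors, set
\[
\Tot_{\pi,n}(\hat T)=\E\sum_{i=1}^n(\hat T_i-\ell(\theta_i))^2-n\,\mmse(\pi),\qquad
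\Tot_n(\calG)=\inf_{\hat T}\sup_{\pi\in\calG}\Tot_{\pi,n}(\hat T).
\]
\end{definition}

\begin{definition}[Compound regret]
For deterministic $\theta_1^n$ with empirical distribution $\pi_{\theta_1^n}$, set
\[
\Comp_{\theta_1^n}(\hat T)=\E\sum_{i=1}^n(\hat T_i-\ell(\theta_i))^2-n\,\mmse(\pi_{\theta_1^n}).
\]
Let $\Comp_n(h)$ be the minimax value of this quantity over all $\theta_1^n$ with $\max_i|\theta_i|\le h$.
\end{definition}

The oracle in the second definition is the best coordinatewise rule for $\theta_1^n$. We consider the class $\calP(B_h)$ of priors on the ball $B_h=\{|\theta|\le h\}$, and the classes
\[
\SubW(\alpha,\sigma)=\{\pi:\pi(|\theta|\ge t)\le2e^{-(t/\sigma)^\alpha}\ \ \forall t>0\},\qquad
\Mom(p,\sigma)=\{\pi:\E_\pi|\theta|^p\le\sigma^p\}.
\]
The subgaussian class of \cite{KPT26} is $\SubG(s)=\SubW(2,\sqrt{2s})$.

\subsection{Normal means model}

\subsubsection{Tweedie's formula}

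For a multi-index $a$, let $H_a$ be the corresponding product of probabilists' Hermite polynomials, so that $\partial^a\varphi_\theta(x)=H_a(\theta-x)\varphi_\theta(x)$. The Hermite expansion of $\ell$ around $x$ is
\begin{equation}\label{eq:expand}
\ell(\theta)=\sum_{|a|\le k}\ell_a(x)H_a(\theta-x),\qquad \ell_a(x)=\frac{\E\,\partial^a\ell(x+Z)}{a!},\qquad|\ell_a(x)|\lesssim(1+|x|)^{k-|a|}.
\end{equation}
Taking posterior expectations gives
\begin{equation}\label{eq:tweedie}
t_\pi=\ell_0+\sum_{1\le|a|\le k}\ell_a\,\frac{\partial^af_\pi}{f_\pi}.
\end{equation}
The rule $\ell_0$ shows that $\mmse(\pi)<\infty$ whenever $\E_\pi|\theta|^{2k-2}<\infty$.

\subsubsection{Estimators}\label{sec:estimators}

We estimate $F=\sum_i\varphi_{\theta_i}$ and its derivatives. Write $\clip(y;M)$ for the point of $[-M,M]$ nearest to $y$. A ratio with zero denominator is read as $0$.

\paragraph{Cross-fitting.} Draw labels $\xi_1,\dots,\xi_n$ independently and uniformly from $\{0,1,2\}$. A \emph{rule} is a random function $\hat t$ that is computed from the labels and $(X_i:\xi_i\ne0)$, and is bounded by a deterministic polynomial. Its cross-fitted estimator sets $\hat T_i=\hat t(X_i)$ when $\xi_i=0$. The coordinates with $\xi_i=j$ are handled in the same way after subtracting $j$ from all labels modulo $3$. Averaging over the labels removes the randomization and does not increase the risk.

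\paragraph{Pilot.} For $L,\lambda\ge1$, let $J(x)=J_0e^{-2L|x|}$, where $J_0\asymp L^d$ makes $J$ a probability density. Put
\begin{equation}\label{eq:pilot}
\tilde F(x)=\lambda J_0+\sum_{i:\xi_i=1}J(x-X_i).
\end{equation}
For every sample, $\log\tilde F$ is $2L$-Lipschitz.

\paragraph{Series estimator.} Let $\Poly_q$ be the space of polynomials of degree at most $q$. Given a weight $w$, let $(P_j)$ be an orthonormal basis of $\Poly_q$ in $L_2(w)$. For $\chi\in\{1,\varphi\}$, we estimate $F/\chi$ by
\begin{equation}\label{eq:series}
\hat P=3\sum_{i:\xi_i=2}\frac{w(X_i)}{\chi(X_i)}\sum_jP_j(X_i)P_j .
\end{equation}
This does not depend on the choice of basis.

\paragraph{Local rule.} Given a center $z\in\R^d$ and $L\ge1$, take
\[
\lambda=1,\quad\chi=1,\quad q=k+\lceil144L^2\rceil,\quad w=\kappa/\tilde F,\quad\kappa(x)=e^{-5(|x-z|^2-L^2)_+},
\]
and set
\[
\hat t_{z,L}=\ell_0+\sum_{1\le|a|\le k}\ell_a\,\clip\big(\partial^a\hat P/\hat P;\,C_0L^{|a|}\big).
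\]
The constant $C_0=C_0(d,k)$ is fixed in \eqref{eq:good}. Partition $\R^d$ into cubes centered at the points of $(L/\sqrt d)\Z^d$. Let $\hat t_L$ equal $\hat t_{z,L}$ on the cube centered at $z$, and let $\hat T_{\mathsf{loc},L}$ be its cross-fitted estimator.

\paragraph{Global rule.} Given $1\le h\le\sqrt{\log n}$, take
\[
L=4\sqrt{\log n},\quad\lambda=\frac Lh,\quad\chi=\varphi,\quad q=k+\Big\lceil\frac{22L^2}{\log\lambda}\Big\rceil,\quad
w(x)=\varphi(x)\sup_y\frac{\varphi(y)}{\tilde F(y)}e^{-2h|x-y|}.
\]
Let $\ell_{\max}=\max_{B_h}|\ell|$, and let $\hat T_{\mathsf{glob},h}$ be the cross-fitted estimator of the rule $\clip(\ell(\partial)\hat P/\hat P;\,\ell_{\max})$.

\subsection{Regret bound (unbounded priors)}

\begin{theorem}[Unbounded priors]\label{thm:tails}
Fix $\sigma>0$. For all sufficiently large $n$, the following hold.
\begin{itemize}
\item If $0<\alpha\le2$, then
\[
\Tot_n(\SubW(\alpha,\sigma))\asymp(\log n)^{1+\frac d2+\frac{2k+d-2}{\alpha}}.
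\]
In particular, $\Tot_n(\SubG(s))\asymp(\log n)^{k+d}$ for every $s>0$.
\item If $\alpha>2$, then
\[
\Tot_n(\SubW(\alpha,\sigma))\asymp\Big(\frac{\log n}{\log\log n}\Big)^{k+d}.
\]
\item If $p>0$ and $p\ge2k-2$, then
\[
\Tot_n(\Mom(p,\sigma))\asymp n^{\frac{2k+d-2}{p+d}}.
\]
\end{itemize}
\end{theorem}

Applied to each coordinate of $\theta$, the theorem shows that estimating the whole vector has the rates with $k=1$. The first rate is attained by $\hat T_{\mathsf{loc},L}$ with $L=\sqrt{40\log n}$, which uses neither $\alpha$ nor $\sigma$. This follows from a bound that makes no assumption on the parameters.

\begin{theorem}[Arbitrary parameters]\label{thm:oracle}
For all $n$, all $\theta_1^n$ and all $1\le L\le R$,
\[
\Comp_{\theta_1^n}(\hat T_{\mathsf{loc},L})\lesssim R^{2k+d-2}L^{d+2}+nR^{2k-2}e^{-L^2/40}+L^2\sum_{i=1}^n|\theta_i|^{2k-2}\ind{|\theta_i|>R}.
\]
\end{theorem}

\subsection{Regret bound (bounded priors and compound decisions)}

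\begin{theorem}[Balls of any radius]\label{thm:ball}
Define
\[
\Psi_n(h)=\begin{cases}
\Big(\dfrac{\log n}{\log(e\sqrt{\log n}/h)}\Big)^{k+d},& h\le\sqrt{\log n},\\[3mm]
h^{2k-2}\min\big\{n,\ h^d\log^{1+d/2}(e+n/h^d)\big\},& h>\sqrt{\log n}.
\end{cases}
\]
There is $n_0=n_0(d,\ell)$ such that, uniformly over $n\ge n_0$ and $h\ge1$,
\[
\Tot_n(\calP(B_h))\asymp\Comp_n(h)\asymp\Psi_n(h).
\]
The same holds for each fixed $h\in(0,1)$, with $n_0$ and the constants depending on $h$.
\end{theorem}

\subsection{Regret versus Hellinger distance}

\begin{theorem}[The iterated logarithm is necessary]\label{thm:RH}
Let $d=1$, $\ell(\theta)=\theta^k$ and $s>0$. There are $c=c(k,s)>0$ and pairs $\pi,\pi'\in\SubG(s)$, with $\epsilon=\|\sqrt{f_\pi}-\sqrt{f_{\pi'}}\|_{L_2}$ positive and arbitrarily small, such that
\[
\int(t_{\pi'}-t_\pi)^2f_\pi\ge c\,\epsilon^2\Big(\log\frac1\epsilon\Big)^k\Big(\log\log\frac1\epsilon\Big)^{2k}.
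\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:RH} concerns worst-case pairs of priors. It does not decide whether the nonparametric maximum likelihood estimator (NPMLE) attains the subgaussian rate of Theorem~\ref{thm:tails}, and we leave this open. Our estimators for $\alpha>2$, for moment classes and for balls use the parameters of the class.
\end{remark}

\subsection{Related work}

\textbf{Mean estimation.} Jiang and Zhang \cite{JZ09} bounded regret through Hellinger distance and obtained total regret $O(\log^5n)$ for light-tailed priors. Saha and Guntuboyina \cite{SG20} extended this approach to $d>1$. Polyanskiy and Wu \cite{PW21} proved the lower bounds for bounded and subgaussian priors when $k=d=1$. Chen and Wu \cite{CW26} matched the first of these and proved \eqref{eq:RH} for $k=1$. From their work we take the polynomial approximation of $f_\pi/\varphi$ in the weight $\varphi^2/f_\pi$, and the study of the differentiation matrix through integration by parts and the three-term recurrence. Hundrieser and Manole \cite{HM26} showed that the NPMLE attains the optimal Hellinger rate, and deduced the regret bound quoted in the introduction. Wang and Li \cite{WL26} extended the Hellinger result to $d>1$. For moment classes with $k=d=1$, the regret was known up to logarithmic factors \cite{JZ09,SW22}.

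\textbf{Function estimation.} The problem studied here, and the extension of the method of \cite{PW21} to nonlinear $\ell$, come from \cite{KPT26}. For $d=1$ and $\ell=\theta^k$, our subgaussian lower bound and our EB rate for fixed $h$ are already in that paper. Hermite perturbations of a Gaussian prior were used for density estimation in \cite{KG22}. Priors with many separated components were used for moment classes in \cite{SW22}.

\textbf{Compound decisions.} Lower bounds pass from the EB problem to the compound problem \cite[Proposition 3]{PW21}. For bounded scalar means, the best upper bound recorded in \cite[Appendix F]{KPT26} is $O((\log n)^{4.5}/(\log\log n)^{1.5})$. See \cite{IK26} for a nonparametric Bayes approach to the same problem.

\textbf{Analytic tools.} The Schatten norm bound in Lemma~\ref{lmm:schatten} is a finite-dimensional case of Macaev's theorem on Volterra operators \cite{GK70}. We prove it by the classical even-power argument of M.~Riesz. We also use the Lieb--Thirring inequality \cite{LT76}. Theorem~\ref{thm:RH} exploits the logarithmic growth of the Markov--Bernstein constant for weights like $e^{-|x|}$, for which see \cite{NT86}.

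\subsection{Notation}

Constants $c,C$ and those implied by $\lesssim,\gtrsim,\asymp$ depend only on $d$ and $\ell$, and on $\alpha,p,\sigma$ where these appear. Other dependencies are indicated. We write $B(z,r)$ for a closed Euclidean ball. For a weight $w$, we write $\|g\|_w^2=\int g^2w$, with inner product $\langle\cdot,\cdot\rangle_w$. The Schatten norm $\|D\|_{S_r}$ is the $r$-norm of the singular values of $D$. We often use
\begin{equation}\label{eq:tail}
\E\big[|Z|^j\ind{|Z|>t}\big]\le C_je^{-t^2/4},\qquad j\ge0 .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Relationship between total regret and compound regret}

\begin{lemma}[{\cite[Proposition 3]{PW21}}]\label{lmm:EB}
If $\mmse(\pi)<\infty$, then $\Tot_{\pi,n}(\hat T)\le\E_{\theta_1^n\sim\pi^{\otimes n}}\Comp_{\theta_1^n}(\hat T)$.
\end{lemma}
\begin{proof}
We have $n\,\mmse(\pi_{\theta_1^n})\le\sum_i\E[(t_\pi(X_i)-\ell(\theta_i))^2\mid\theta_i]$. The right side has mean $n\,\mmse(\pi)$.
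\end{proof}

In the rest of this section and in Section~\ref{sec:upper}, $\theta_1^n$ is deterministic unless a prior is mentioned. Put
\[
F=\sum_i\varphi_{\theta_i},\qquad t=\frac1F\sum_i\ell(\theta_i)\varphi_{\theta_i},\qquad V=\frac1F\sum_i(t-\ell(\theta_i))^2\varphi_{\theta_i}.
\]
Thus $t$ is the oracle rule and $V$ is the posterior variance under $\pi_{\theta_1^n}$. For a rule $\hat t$, define the functions
\[
\calR_1=\sum_i\varphi_{\theta_i}\,\E(\hat t-\ell(\theta_i))^2,\qquad
\calR_2=2F\,\E(\hat t-t)^2+V,\qquad\calR=\min\{\calR_1,\calR_2\}.
\]
Note that $FV\le\calR_1$. The value $\calR(x)$ depends on the rule only through $\hat t(x)$, so different rules can be used on different regions.

\begin{lemma}\label{lmm:cross}
The cross-fitted estimator of any rule satisfies $\Comp_{\theta_1^n}(\hat T)\le3\int\calR$.
\end{lemma}
\begin{proof}
Given the labels, the $X_i$ with $\xi_i=0$ are independent of $\hat t$. By symmetry of the three folds,
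\[
\Comp_{\theta_1^n}(\hat T)=3\int\E\sum_{i:\xi_i=0}\big[(\hat t-\ell(\theta_i))^2-(t-\ell(\theta_i))^2\big]\varphi_{\theta_i}.
\]
The integrand is at most $\calR_1$. Let $S=\sum_{i:\xi_i=0}(t-\ell(\theta_i))\varphi_{\theta_i}$. The sum inside the expectation is at most
\[
F(\hat t-t)^2+2(\hat t-t)S\le2F(\hat t-t)^2+S^2/F.
\]
By the definition of $t$ we have $\E S=0$. The labels are independent and $\varphi\le1$, so $\E S^2\le FV$. Hence the integrand is also at most $\calR_2$.
\end{proof}

\subsection{Clipped ratios}

\begin{lemma}\label{lmm:clip}
If $g>0$ and $|y/g|\le M$, then for all real $\hat y,\hat g$,
\[
g\,|\clip(\hat y/\hat g;M)-y/g|\le4\big(|\hat y-y|+M|\hat g-g|\big).
\]
\end{lemma}
\begin{proof}
The left side is at most $2Mg$, which suffices when $|\hat g-g|\ge g/2$. Otherwise $\hat g>g/2$. In that case use $\hat y/\hat g-y/g=[(\hat y-y)-(y/g)(\hat g-g)]/\hat g$, and note that clipping can only reduce the error.
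\end{proof}

\subsection{Properties of the pilot}

Let $\bar\varphi=\varphi*J$ and $\bar F=F*J$. Their logarithms are $2L$-Lipschitz.

\begin{lemma}\label{lmm:pilot}
Let $L,\lambda\ge1$.
\begin{itemize}
\item[(a)] For all $x$, $\bar\varphi(x)\gtrsim\max\{\varphi(x),e^{-2L|x|}\}$. If $|x|\le L$, then $\bar\varphi(x)\le2^d\varphi(x)$. If $|x|>L$, then $\bar\varphi(x)\lesssim e^{-L|x|/10}$.
\item[(b)] At every point $x$ and for every $r\ge1$,
\[
\E(\bar F/\tilde F-6)_+^r\le C_r\lambda^{-r},\qquad\bar F\,\PP(\tilde F>\bar F)\lesssim\lambda L^d .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\bar\varphi(x)/\varphi(x)=\int J(y)\cosh(x\cdot y)e^{-|y|^2/2}dy$. This is at least a constant because $L\ge1$. For $|x|\le L$ it is at most $\int J(y)e^{L|y|}dy=2^d$. The Lipschitz property gives $\bar\varphi(x)\ge\bar\varphi(0)e^{-2L|x|}$. Splitting the convolution at $|y|=|x|/2$ gives $\bar\varphi(x)\le\varphi(x/2)+J(x/2)$, which implies the last claim.

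(b) The variable $Y=\sum_i\ind{\xi_i=1}e^{-2L|x-X_i|}$ is a sum of independent terms in $[0,1]$. With $\mu=\E Y$, we have $\bar F=3J_0\mu$ and $\tilde F=J_0(\lambda+Y)$. Chernoff's bounds give $\PP(Y\le\mu/2)\le e^{-\mu/8}$ and $\PP(Y\ge2\mu)\le e^{-\mu/3}$. Hence the expectation in (b) is at most $(3\mu/\lambda)^re^{-\mu/8}\le C_r\lambda^{-r}$. The second claim is immediate if $\mu\le\lambda$. If $\mu>\lambda$, then $\tilde F>\bar F$ forces $Y>2\mu$, and $3J_0\mu e^{-\mu/3}\lesssim L^d$.
\end{proof}

\section{Proofs for lower bound}\label{sec:lower}

\subsection{General lower bound setup}

As in \cite{PW21,KPT26}, associate with a prior $\nu$ the operators
\[
K^\nu r(x)=\E_\nu[r(\theta)\mid X=x],\qquad K^\nu_\ell r=K^\nu(\ell r)-(K^\nu\ell)(K^\nu r).
\]
The next lemma does not require the functions $K^\nu_\ell r_j$ to be orthogonal.

\begin{lemma}\label{lmm:vT}
Let $\nu$ be a compactly supported prior. Let $r_1,\dots,r_m$ have $\nu$-mean zero, and put $r_v=\sum_jv_jr_j$. Suppose that $\sum_j|r_j|\le\sqrt n/20$ on the support of $\nu$, and that $\|K^\nu r_v\|_{f_\nu}\le|v|$ for all $v\in\R^m$. Then the class $\calG$ of priors $\pi_v=(1+r_v)\nu$, $v\in[-n^{-1/2},n^{-1/2}]^m$, satisfies
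\[
\Tot_n(\calG)\ge\frac1{60}\sum_j\|K^\nu_\ell r_j\|_{f_\nu}^2 .
\]
\end{lemma}
\begin{proof}
Let $A(x)=(K^\nu_\ell r_j(x))_{j\le m}$. We have $|r_v|\le1/20$ and
\[
f_{\pi_v}=(1+K^\nu r_v)f_\nu,\qquad t_{\pi_v}-t_\nu=\frac{A\cdot v}{1+K^\nu r_v}.
\]
In particular, $|t_{\pi_v}-t_\nu-A\cdot v|\le|A\cdot v|/19$.

Draw the $v_j$ independently with density proportional to $(1-nv_j^2)_+^2$. This density has Fisher information $10n$. In a unit direction $e$, the Fisher information of $n-1$ samples from $f_{\pi_v}$ is
\[
(n-1)\int\frac{(K^\nu r_e)^2}{1+K^\nu r_v}f_\nu\le2n .
\]
Fix $x$, and let $T$ be any function of these samples. The van Trees inequality \cite{GL95} in the direction of $A(x)$ gives $\E(T-t_\nu(x)-A(x)\cdot v)^2\ge|A(x)|^2/(12n)$. Since $\E(A(x)\cdot v)^2\le|A(x)|^2/n$,
\[
\E(T-t_{\pi_v}(x))^2\ge\Big(\frac1{24}-\frac1{361}\Big)\frac{|A(x)|^2}{n}\ge\frac{|A(x)|^2}{30n}.
\]
Now $\Tot_{\pi_v,n}(\hat T)=\sum_i\E(\hat T_i-t_{\pi_v}(X_i))^2$. In the $i$-th term, write the expectation over $X_i$ as an integral over $x$ and use $f_{\pi_v}\ge f_\nu/2$. Then average over $v$ and apply the last display at each $x$.
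\end{proof}

\subsection{One Gaussian component}

Fix a coordinate $i_0$ such that $\partial_{i_0}\ell$ has degree $k-1$. By considering its leading homogeneous part, we can fix a unit vector $e$ and $\delta\in(0,1/4)$ such that, for all large $R$,
\begin{equation}\label{eq:steep}
|\partial_{i_0}\ell(z)|\gtrsim|z|^{k-1}\qquad\text{for } z\in\mathcal D_R:=B(Re/2,\delta R).
\end{equation}
Given a center $z$, put $\bar\ell=(\ell-\ell(z))/(1+|z|)^{k-1}$. Then $|\bar\ell(\theta)|\lesssim(1+|\theta-z|)^k$, and $K_\ell^\nu=(1+|z|)^{k-1}K_{\bar\ell}^\nu$ for every $\nu$.

\begin{lemma}\label{lmm:block}
There are constants $N_0,C_1$ with the following property. Let $N\ge N_0$, $L=\sqrt{\log N}$ and $0<s\le1$, and suppose that
\[
q:=\Big\lfloor\frac{L^2}{100d\log(e/s)}\Big\rfloor\ge k.
\]
Let $\nu_z$ be $\calN(z,sI_d)$ conditioned on $B(z,12\sqrt sL)$. There are $q^d$ functions $r_a$ of $\nu_z$-mean zero such that:
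\begin{itemize}
\item[(a)] $\sum_a|r_a|\le N^{1/4}$ on the support of $\nu_z$, and $\|K^{\nu_z}r_v\|_{f_{\nu_z}}\le|v|$ for all $v$.
\item[(b)] For each $a$, the norm $\|\mathbf 1_{B(z,24L)}K^{\nu_z}_{\bar\ell}r_a\|_{f_{\nu_z}}$ is $\gtrsim q^{k/2}$ if $z=0$. It is $\gtrsim q^{1/2}$ if $s=1$ and $z\in\mathcal D_R$ for some $R\ge C_1L$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: the untruncated prior.} Let $\nu=\calN(z,sI_d)$, $K=K^\nu$ and $\eta=s/(1+s)\in[s/2,1/2]$. The vectors $\theta'=(\theta-z)/\sqrt s$ and $X'=(X-z)/\sqrt{1+s}$ are standard normal with correlation $\sqrt\eta$. Let $\psi_a=H_a/\sqrt{a!}$. Then $\E[\psi_a(\theta')\mid X]=\eta^{|a|/2}\psi_a(X')$, and the same holds with the two variables exchanged. For $a\in\{q,\dots,2q-1\}^d$, put $g_a=\eta^{-|a|/2}\psi_a(\theta')$. The functions $Kg_a=\psi_a(X')$ are orthonormal in $L_2(f_\nu)$.

For a polynomial $P$ and a multi-index $b\le a$, we obtain
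\begin{equation}\label{eq:inner}
\E[K_Pg_a(X)\,\psi_{a-b}(X')]=\eta^{-|b|/2}\,\E[P(\theta)(\psi_a\psi_{a-b})(\theta')]-\E[KP(X)(\psi_a\psi_{a-b})(X')].
\end{equation}
We use the one-dimensional recurrence $y\psi_j=\sqrt{j+1}\psi_{j+1}+\sqrt j\psi_{j-1}$. For $|b'|\le|b|$ it gives $\E[Z^{b'}(\psi_a\psi_{a-b})(Z)]=\ind{b'=b}\sqrt{a!/(a-b)!}$. Therefore, if $\deg P\le|b|$, then \eqref{eq:inner} equals
\begin{equation}\label{eq:top}
\frac{\partial^bP}{b!}\,(1+s)^{|b|/2}\,(1-\eta^{|b|})\sqrt{\frac{a!}{(a-b)!}} .
\end{equation}
If $z=0$, take $P=\bar\ell$ and any $b$ with $|b|=k$ and $\partial^b\ell\ne0$. This gives $\|K_{\bar\ell}g_a\|_{f_\nu}\gtrsim q^{k/2}$.

If $s=1$ and $z\in\mathcal D_R$, let $b$ be the $i_0$-th unit vector, and expand $\bar\ell$ in powers of $\theta-z$. By \eqref{eq:steep} and \eqref{eq:top}, the linear part contributes at least $c\sqrt q$ in absolute value to \eqref{eq:inner}. A monomial of degree $j\ge2$ has coefficient $O(|z|^{1-j})$. By the recurrence, it contributes $O(|z|^{1-j}q^{j/2})$. Since $|z|\ge C_1\sqrt q/4$, we get $\|K_{\bar\ell}g_a\|_{f_\nu}\gtrsim\sqrt q$ when $C_1$ is large.

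\emph{Step 2: truncation.} Mehler's formula states that
\[
\sum_a\zeta^{|a|}\psi_a(y)^2=(1-\zeta^2)^{-d/2}e^{\zeta|y|^2/(1+\zeta)},
\]
where the sum is over all multi-indices. Take $\zeta=10^{-3}$. For $N_0$ large, the choice of $q$ gives
\[
\sum_a|g_a|\le Cq^d(2000/s)^{dq}e^{|\theta'|^2/2000}\le N^{1/8}e^{|\theta'|^2/2000}.
\]
This is at most $N^{1/4}$ on the event $\mathcal E=\{|\theta'|\le12L\}$. By \eqref{eq:tail}, $\varepsilon:=\nu(\mathcal E^c)\lesssim N^{-36}$.

Write $K'=K^{\nu_z}$. Each $Y\in\{\bar\ell,\,g_a,\,\bar\ell g_a\}$ is bounded by $\sqrt N$ on $\mathcal E$ and has $L_8(\nu)$ norm at most $\sqrt N$. We have $KY-K'Y=\E_\nu[(Y-K'Y(X))\mathbf 1_{\mathcal E^c}\mid X]$. The Jensen and H\"older inequalities give
\[
\|KY-K'Y\|_{L_4(f_\nu)}\le2\sqrt N\varepsilon^{1/8}\lesssim N^{-4},\qquad\text{and hence}\qquad
\|K_{\bar\ell}g_a-K'_{\bar\ell}g_a\|_{f_\nu}\lesssim N^{-3}.
\]
Put $r_a=\frac12(g_a-\int g_a\,d\nu_z)$. The first part of (a) holds. Since $f_{\nu_z}\le f_\nu/(1-\varepsilon)$,
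\[
\|K'r_v\|_{f_{\nu_z}}\le\tfrac12\Big\|\sum_av_aK'g_a\Big\|_{f_{\nu_z}}\le\tfrac12(1-\varepsilon)^{-1/2}(1+Cq^{d/2}N^{-4})|v|\le|v| .
\]
Finally, $|K'_{\bar\ell}g_a|\le2N$ everywhere. Outside an event of probability at most $2\varepsilon$, both $\mathcal E$ and $\{X\in B(z,24L)\}$ occur. Therefore
\[
\|\mathbf 1_{B(z,24L)}K'_{\bar\ell}g_a\|_{f_{\nu_z}}\ge\|K'_{\bar\ell}g_a\|_{f_\nu}-2N\sqrt{2\varepsilon}\ge\|K_{\bar\ell}g_a\|_{f_\nu}-CN^{-3}.
\]
Since $K'_{\bar\ell}r_a=\frac12K'_{\bar\ell}g_a$, part (b) follows from Step 1.
\end{proof}

\subsection{Many separated components}

\begin{lemma}\label{lmm:many}
There are constants $N_0,C_2$ with the following property. Let $N_0\le N\le n$, $L=\sqrt{\log N}$ and $R\ge C_2\sqrt{\log n}$. Then the class $\calG(R,N)=\{\pi\in\calP(B_R):\pi(\theta\ne0)\le NR^d/n\}$ satisfies
\[
\Tot_n(\calG(R,N))\gtrsim R^{2k-2}L^{2d+2}\min\{(R/L)^d,\ n/N\}.
\]
\end{lemma}
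\begin{proof}
Choose $M$ points $z$ of $100L\Z^d\cap\mathcal D_R$, with $M\asymp\min\{(R/L)^d,n/N\}$ and $M\le\min\{R^d,n/N\}$. Apply Lemma~\ref{lmm:block} with $s=1$ at each of them, so that $q\asymp L^2$, and call the resulting functions $r_a^z$. The $\nu_z$ have disjoint supports in $B_R\setminus\{0\}$. With $\mu=N/n$, put
\[
\nu=(1-M\mu)\delta_0+\mu\sum_z\nu_z,\qquad r_{z,a}=\mu^{-1/2}r^z_a\mathbf 1_{\operatorname{supp}\nu_z}.
\]
We check the hypotheses of Lemma~\ref{lmm:vT}. First, $\sum_{z,a}|r_{z,a}|\le\sqrt nN^{-1/4}\le\sqrt n/20$. Second, conditioning on the component of $\theta$ as well as on $X$ can only increase the second moment of a conditional expectation. So Lemma~\ref{lmm:block}(a) gives $\|K^\nu r_v\|_{f_\nu}\le|v|$. The perturbations preserve the mass of each component, so all the priors $\pi_v$ lie in $\calG(R,N)$.

Fix a center $z$ and a point $x\in B(z,24L)$. Every point of $\operatorname{supp}\nu_z$ is within $36L$ of $x$. Any other component, centered at $z'$, is at distance at least $|z-z'|-36L\ge0.64|z-z'|$ from $x$. Its likelihood relative to that of $\nu_z$ is therefore at most $e^{-0.14|z-z'|^2}$. Its prior weight is the same as that of $\nu_z$, unless it is the atom $z'=0$. In that case the ratio of weights is at most $n\le e^{0.04|z|^2}$, for $C_2$ large. Thus each other component has posterior probability at most $e^{-|z-z'|^2/10}$.

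Sum these bounds over the lattice. The posterior probability $\omega(x)$ of $\nu_z$ is at least $1/2$, and
\[
|K^{\nu_z}\bar\ell(x)-K^\nu\bar\ell(x)|\lesssim\sum_{z'\ne z}|z-z'|^ke^{-|z-z'|^2/10}\lesssim N^{-1}.
\]
Now use the identity
\[
K^\nu_{\bar\ell}r_{z,a}=\mu^{-1/2}\,\omega\,\big[K^{\nu_z}_{\bar\ell}r^z_a+(K^{\nu_z}\bar\ell-K^\nu\bar\ell)\,K^{\nu_z}r^z_a\big].
\]
Together with $f_\nu\ge\mu f_{\nu_z}$ and Lemma~\ref{lmm:block}, it gives $\|K^\nu_{\bar\ell}r_{z,a}\|_{f_\nu}\ge c\sqrt q-CN^{-3/4}\gtrsim\sqrt q$. Lemma~\ref{lmm:vT} now yields the lower bound $cMq^d\cdot R^{2k-2}q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball} (lower bound)]
By Lemma~\ref{lmm:EB}, it suffices to bound $\Tot_n(\calP(B_h))$. For $h\le\sqrt{\log n}$, apply Lemmas~\ref{lmm:block} and~\ref{lmm:vT} with $z=0$, $N=n$ and $s=h^2/(144\log n)$. The priors are supported on $B_h$, and the lower bound is $cq^{k+d}\asymp\Psi_n(h)$. Monotonicity in $h$ extends this to $h\le C_2\sqrt{\log n}$. For larger $h$, apply Lemma~\ref{lmm:many} with $R=h$ and $N=\max\{N_0,n/h^d\}$. Then $L^2\asymp\log(e+n/h^d)$ and $n/N\asymp\min\{n,h^d\}$, so the lower bound is at least $ch^{2k-2}\min\{h^dL^{d+2},n\}$.
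\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails} (lower bound)]
If $\alpha>2$, then $\SubW(\alpha,\sigma)$ contains $\calP(B_h)$ for $h=\sigma(\log2)^{1/\alpha}$, and the previous proof applies.

If $\alpha=2$, apply Lemmas~\ref{lmm:block} and~\ref{lmm:vT} with $z=0$, $N=n$ and a small constant $s$. The priors satisfy
\[
\pi_v(|\theta|\ge t)\le\tfrac{21}{20}\PP(\sqrt s|Z|\ge t)\le\tfrac{21}{20}(1-2s/\sigma^2)^{-d/2}e^{-t^2/\sigma^2}\le2e^{-t^2/\sigma^2}.
\]
The lower bound is $cq^{k+d}\asymp(\log n)^{k+d}$.

If $\alpha<2$, take $N=\sqrt n$ and $R=\sigma(\frac14\log n)^{1/\alpha}$. For large $n$ we have $NR^d/n\le n^{-1/4}=e^{-(R/\sigma)^\alpha}$, so $\calG(R,N)\subset\SubW(\alpha,\sigma)$. For the moment class, take $N=N_0$ and $R=(\sigma^pn/N_0)^{1/(p+d)}$, so that $\calG(R,N)\subset\Mom(p,\sigma)$. In both cases Lemma~\ref{lmm:many} gives $cR^{2k+d-2}(\log N)^{1+d/2}$, which is the claimed order.
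\end{proof}

\section{Proofs for upper bound}\label{sec:upper}

\subsection{Differentiation of polynomials}

Let $q\ge1$. Call a weight \emph{$q$-admissible} if it has the form
\[
w(x)=\exp\big(-\tau|x-z|^2/2-U(x)\big),\qquad z\in\R^d,\quad1\le\tau\le10,\quad U\text{ is $\sqrt q$-Lipschitz}.
\]
Regard $\Poly_q$ as a subspace of $L_2(w)$, and let $m\le(2q)^d$ be its dimension. Let $D_i$ and $D^a$ be the operators $\partial_i$ and $\partial^a$ on this space. Put $\rho=w\sum_jP_j^2$, where $(P_j)$ is any orthonormal basis. Then $\int\rho=m$.

\begin{lemma}\label{lmm:schatten}
If $w$ is $q$-admissible and $|a|\le k$, then
\[
\|D^a\|_{S_4}^4\lesssim q^{2|a|}m,\qquad\int|x-z|^2\rho\lesssim qm,\qquad\int\rho^{1+2/d}\lesssim qm .
\]
\end{lemma}
\begin{proof}
Translate so that $z=0$. For $0\le j\le q$, let $\mathcal H_j$ be the orthogonal complement of $\Poly_{j-1}$ in $\Poly_j$. Let $P\in\mathcal H_j$ have norm one. Since $x\cdot\nabla P-jP\in\Poly_{j-1}$, the identity $\int\operatorname{div}(xP^2w)=0$ gives
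\[
\int(\tau|x|^2+x\cdot\nabla U)P^2w=d+2j .
\]
Thus $y=\||x|P\|_w$ satisfies $y^2\le\sqrt q\,y+d+2q$, so $y\lesssim\sqrt q$. Summing over a basis adapted to the spaces $\mathcal H_j$ proves the second claim.

We have $x_i\mathcal H_j\perp\mathcal H_{j'}$ when $|j-j'|\ge2$. Combined with the previous bound, this gives $|\langle x_iP,P\rangle_w|\lesssim\sqrt q\|P\|_w^2$ for all $P\in\Poly_q$. Write $D_i=S+A$, with $S$ symmetric and $A$ antisymmetric. Integration by parts gives
\[
2\langle SP,P\rangle_w=\int(\tau x_i+\partial_iU)P^2w .
\]
Hence $\|S\|_{\mathrm{op}}\lesssim\sqrt q$.

Let $r$ be a positive even integer. Since $D_i$ is nilpotent, $\operatorname{tr}(S+A)^r=0$. In the expansion of this trace, the term $\operatorname{tr}A^r$ has absolute value $\|A\|_{S_r}^r$. Bounding the other terms by H\"older's inequality for Schatten norms, we get
\[
\|A\|_{S_r}^r\le(\|S\|_{S_r}+\|A\|_{S_r})^r-\|A\|_{S_r}^r .
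\]
So $\|A\|_{S_r}\le\|S\|_{S_r}/(2^{1/r}-1)$, and
\begin{equation}\label{eq:macaev}
\|D_i\|_{S_r}\le C_r\sqrt q\,m^{1/r}.
\end{equation}
For $a\ne0$, the first claim follows from H\"older's inequality and \eqref{eq:macaev} with $r=4|a|$. For $a=0$ it is trivial.

The Lieb--Thirring inequality \cite{LT76} states that functions $\phi_j\in H^1(\R^d)$ which are orthonormal in $L_2(\R^d)$ satisfy
\[
\int\Big(\sum_j\phi_j^2\Big)^{1+2/d}\le C_d\sum_j\int|\nabla\phi_j|^2 .
\]
Apply it to $\phi_j=P_j\sqrt w$. The right side is at most a constant times $\sum_i\|D_i\|_{S_2}^2+\int(|x|^2+q)\rho$. This is $O(qm)$ by \eqref{eq:macaev} and the second claim.
\end{proof}

\subsection{Series estimator}

Let $\mathcal F_1$ be the $\sigma$-field generated by the set $\{i:\xi_i=1\}$ and the observations in it. Put
\[
u=\frac3{2\chi}\sum_{i:\xi_i\ne1}\varphi_{\theta_i},\qquad\gamma=\frac{wF}{\chi^2}.
\]
The variables $\frac32\ind{\xi_i\ne1}$ are independent, with mean $1$ and variance $1/2$. Thus $\E u=F/\chi$.

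\begin{lemma}\label{lmm:series}
Let $w$ be $\mathcal F_1$-measurable and $q$-admissible with a deterministic center $z$. Suppose that $\sup_y\E\gamma(y)^{3d+2}\lesssim1$. Let $\bar P\in\Poly_q$ be $\mathcal F_1$-measurable, and put $\Delta=\sum_{|a|\le k}\E\|\partial^a(u-\bar P)\|_w^2$. Then the estimator \eqref{eq:series} satisfies
\[
\E\|\partial^a(\hat P-u)\|_w^2\lesssim q^{|a|+d}+q^{k+d}\Delta\qquad(|a|\le k).
\]
\end{lemma}
\begin{proof}
Given $\mathcal F_1$, the remaining labels are independent and uniform on $\{0,2\}$. So $\E[\hat P\mid\mathcal F_1]=\Pi u$, where $\Pi$ is the orthogonal projection onto $\Poly_q$ in $L_2(w)$. Since $\Pi u-u=\Pi(u-\bar P)-(u-\bar P)$,
\[
\|\partial^a(\Pi u-u)\|_w\le\|D^a\|_{S_4}\|u-\bar P\|_w+\|\partial^a(u-\bar P)\|_w .
\]
By Lemma~\ref{lmm:schatten}, the expected square of this is $O(q^{k+d}\Delta)$.

For the variance, choose the $P_j$ to be eigenvectors of $(D^a)^*D^a$, with eigenvalues $\mu_j$. The summands in \eqref{eq:series} are conditionally independent, so
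\[
\E\big[\|D^a(\hat P-\Pi u)\|_w^2\mid\mathcal F_1\big]\le\frac92\sum_j\mu_j\int P_j^2w\gamma
\le\frac92\Big(q^{-|a|}\|D^a\|_{S_4}^4+q^{|a|}\int\gamma^2\rho\Big).
\]
The second step uses $\mu_j\gamma\le q^{-|a|}\mu_j^2+q^{|a|}\gamma^2$. By Lemma~\ref{lmm:schatten}, it remains to show $\E\int\gamma^2\rho\lesssim q^d$.

Let $\omega(y)=1+|y-z|^2/q$. Pointwise,
\[
\gamma^2\rho\le\omega\rho+q^{-1}\rho^{1+2/d}+q^{d/2}\gamma^{3d+2}\omega^{-d}.
\]
Indeed, if the left side exceeds each of the first two terms, then $\gamma^{2d}\omega^{-d}>1$ and $\rho<q^{d/2}\gamma^d$, so it is bounded by the third. The first two terms have integral $O(q^d)$ by Lemma~\ref{lmm:schatten}. The third has expected integral $O(q^d)$, because $\int\omega^{-d}\lesssim q^{d/2}$.
\end{proof}

\subsection{Local rule}

By \eqref{eq:expand}, every local rule with parameter $L$ satisfies
\begin{equation}\label{eq:crude}
|\hat t(x)-\ell(\theta)|\lesssim\sum_{j=1}^k(1+|x|)^{k-j}(L+|x-\theta|)^j .
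\end{equation}
The rule $\ell_0$ satisfies the same bound with $L=1$.

\begin{lemma}\label{lmm:local}
Let $z\in\R^d$ and $L\ge1$, and write $\Xi_b=\sum_ie^{-L(L+|\theta_i-z|)/b}$ for $b>0$. The rule $\hat t_{z,L}$ satisfies
\[
\int_{B(z,L)}\calR\lesssim(L+|z|)^{2k-2}\big(L^{2d+2}+\Xi_{40}\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: error of the series estimator.} We have
\[
-\log w=5|x-z|^2+\big[\log\tilde F-5\min\{|x-z|^2,L^2\}\big].
\]
The bracket is $12L$-Lipschitz, so $w$ is $q$-admissible. By Lemma~\ref{lmm:pilot}, $\gamma\lesssim\bar F/\tilde F$ has bounded moments.

This step does not involve $\ell$, so within it we may take $z=0$. For $|\theta|\le4L$, let $\bar P_\theta$ be the Taylor polynomial of $\varphi_\theta$ at $0$ of degree $q$. For $|\theta|>4L$, let $\bar P_\theta=0$. Put $e_\theta=\varphi_\theta-\bar P_\theta$ and $\bar P=\frac32\sum_{i:\xi_i\ne1}\bar P_{\theta_i}$. By Cauchy--Schwarz,
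\[
(\partial^a(u-\bar P))^2\le\frac94\,\bar F\sum_i\frac{(\partial^ae_{\theta_i})^2}{\bar\varphi(\cdot-\theta_i)} .
\]
Since $\E[\bar F/\tilde F]\lesssim1$, it follows that
\[
\Delta\lesssim\sum_{|a|\le k}\sum_iI_a(\theta_i),\qquad I_a(\theta)=\int\frac{\kappa(x)(\partial^ae_\theta(x))^2}{\bar\varphi(x-\theta)}\,dx .
\]

Suppose that $|\theta|\le4L$, and let $j=q+1-|a|\ge144L^2$. The function $\varphi_\theta(x)$ is a constant multiple of $\E e^{\mathrm iZ\cdot(x-\theta)}$. Taylor's formula for $e^{\mathrm iZ\cdot x}$ and Cauchy--Schwarz give
\[
(\partial^ae_\theta(x))^2\lesssim\frac{\E(Z\cdot x)^{2j}}{j!^2}\le\frac{(2|x|^2)^j}{j!}\le2^{-j}e^{4|x|^2}.
\]
We also have $\kappa(x)\le e^{5L^2-5|x|^2}$ and $1/\bar\varphi(x-\theta)\lesssim e^{2L|x|+8L^2}$. Hence $I_a(\theta)\lesssim2^{-j}e^{15L^2}\le e^{-L^2}$.

Suppose that $|\theta|>4L$. Since $\bar\varphi\gtrsim\varphi$, we have $I_a(\theta)\lesssim\int\kappa(x)e^{-|x-\theta|^2/4}dx$. If $|x|\le|\theta|/2$, then $|x-\theta|\ge|\theta|/2$. If $|x|>|\theta|/2$, then $\kappa(x)\le e^{-|\theta|^2/2}$. Hence $I_a(\theta)\lesssim e^{-|\theta|^2/32}$.

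In both cases $I_a(\theta)\lesssim e^{-L(L+|\theta|)/10}$, so $\Delta\lesssim\Xi_{10}$. Any fixed power of $L$ can be absorbed by increasing the subscript of $\Xi$. Lemma~\ref{lmm:series} therefore gives
\begin{equation}\label{eq:localseries}
\E\|\partial^a(\hat P-u)\|_w^2\lesssim L^{2|a|}(L^{2d}+\Xi_{30})\qquad(|a|\le k).
\end{equation}

\emph{Step 2: distant parameters.} Let $Q=B(z,L)$, $M=L+|z|$, and
\[
\Lambda(x)=\sum_ie^{-L|x-\theta_i|/10}\ind{|x-\theta_i|>L},\qquad\Omega=\{x\in Q:\Lambda(x)\le F(x)\}.
\]
For $x\in Q$ we have $\max\{L,|x-\theta|\}\ge(L+|\theta-z|)/3$. Thus $\int_Q\Lambda\lesssim L^d\Xi_{30}$. Separating the terms with $|x-\theta_i|\le L$ from the others gives
\begin{equation}\label{eq:moments}
\sum_i(L+|x-\theta_i|)^j\varphi_{\theta_i}(x)\lesssim L^jF(x)+\Lambda(x)\qquad(0\le j\le2k).
\end{equation}
By \eqref{eq:crude} and \eqref{eq:moments}, $\calR_1\lesssim M^{2k-2}(L^2F+\Lambda)$ on $Q$. Recalling that $FV\le\calR_1$, we obtain
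\begin{equation}\label{eq:easy}
\int_{Q\setminus\Omega}\calR_1\lesssim M^{2k-2}L^{d+2}\Xi_{30},\qquad\int_\Omega V\lesssim M^{2k-2}L^{d+2}.
\end{equation}
Lemma~\ref{lmm:pilot}(a) and \eqref{eq:moments} also show that, for a suitable $C_0=C_0(d,k)$,
\begin{equation}\label{eq:good}
\bar F\lesssim F\quad\text{and}\quad|\partial^aF|\le C_0L^{|a|}F\quad(|a|\le k)\qquad\text{on }\Omega .
\end{equation}

\emph{Step 3: the ratios.} For $1\le|a|\le k$, let $s_a=\partial^aF/F$ and $\hat s_a=\clip(\partial^a\hat P/\hat P;C_0L^{|a|})$. Fix $x\in\Omega$, and note that $w(x)=1/\tilde F(x)$. If $\tilde F(x)\le\bar F(x)$, then $1/F(x)\lesssim w(x)$ by \eqref{eq:good}, and we apply Lemma~\ref{lmm:clip}. Otherwise we use $|\hat s_a-s_a|\le2C_0L^{|a|}$. Thus, on $\Omega$,
\[
F(\hat s_a-s_a)^2\lesssim\sum_{b\in\{0,a\}}L^{2|a|-2|b|}\Big[(\partial^b(\hat P-u))^2w+\frac{(\partial^b(u-F))^2}{F}\Big]+L^{2|a|}F\ind{\tilde F>\bar F}.
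\]
Independence of the labels gives $\E(\partial^b(u-F))^2\le\sum_i(\partial^b\varphi_{\theta_i})^2\lesssim F$. Lemma~\ref{lmm:pilot} gives $F\,\PP(\tilde F>\bar F)\lesssim L^d$. With \eqref{eq:localseries}, we conclude that
\[
\int_\Omega F\,\E(\hat s_a-s_a)^2\lesssim L^{2|a|}(L^{2d}+\Xi_{30}).
\]
By \eqref{eq:tweedie}, $\hat t-t=\sum_{1\le|a|\le k}\ell_a(\hat s_a-s_a)$. On $Q$ we have $|\ell_a|L^{|a|}\lesssim M^{k-1}L$. Therefore
\[
\int_\Omega F\,\E(\hat t-t)^2\lesssim M^{2k-2}L^2(L^{2d}+\Xi_{30}).
\]
Together with \eqref{eq:easy} and $L^{d+2}\Xi_{30}\lesssim\Xi_{40}$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The cube centered at $z$ lies in $B(z,L)$. Uniformly in $\theta$ and $L\ge1$,
\begin{equation}\label{eq:lattice}
\sum_{z\in(L/\sqrt d)\Z^d}e^{-L|\theta-z|/40}\lesssim1 .
\end{equation}
There are $O((R/L)^d)$ cubes that meet $B_{2R}$, and their centers satisfy $|z|\le3R$. By Lemma~\ref{lmm:local} and \eqref{eq:lattice},
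\[
\int_{B_{2R}}\calR\lesssim R^{2k-2}\big(R^dL^{d+2}+ne^{-L^2/40}\big).
\]
Outside this ball, \eqref{eq:crude} gives
\[
\int_{B_{2R}^c}\calR_1\lesssim\sum_i\E\big[(L+|Z|)^2(L+|Z|+|\theta_i|)^{2k-2}\ind{|\theta_i+Z|>2R}\big].
\]
If $|\theta_i|>R$, the $i$-th term is $O(L^2|\theta_i|^{2k-2})$. If $|\theta_i|\le R$, the indicator forces $|Z|>R\ge L$, and the term is $O(e^{-L^2/4})$ by \eqref{eq:tail}. Lemma~\ref{lmm:cross} completes the proof.
\end{proof}

\subsection{Global rule}

\begin{lemma}\label{lmm:global}
If $1\le h\le\sqrt{\log n}$ and $\max_i|\theta_i|\le h$, then $\Comp_{\theta_1^n}(\hat T_{\mathsf{glob},h})\lesssim\Psi_n(h)$.
\end{lemma}
\begin{proof}
Here $4\le\lambda\le L$. Thus $q\asymp L^2/\log\lambda$, $q\ge22h^2$, and $\Psi_n(h)\asymp q^{k+d}$. Also $\ell_{\max}^2\lesssim h^{2k}\le q^k$. Let
\[
G(x)=F(x)/\varphi(x)=\sum_ie^{\theta_i\cdot x-|\theta_i|^2/2}.
\]
Then $t=\ell(\partial)G/G$, and $\log G$ is $h$-Lipschitz.

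\emph{Step 1: the weight.} The function $\log(w/\varphi)$ is $2h$-Lipschitz, so $w$ is $q$-admissible. Moreover, $w\ge\varphi^2/\tilde F$. Since $G(x)\le G(y)e^{h|x-y|}$ and $F\lesssim\bar F$,
\[
\gamma(x)=\frac{w(x)}{\varphi(x)}G(x)\lesssim\sup_y\frac{\bar F(y)}{\tilde F(y)}e^{-h|x-y|}.
\]
The logarithm of the expression under the supremum is $5L$-Lipschitz in $y$. At the cost of a constant factor, we may therefore restrict $y$ to $x+L^{-1}\Z^d$. With $r=3d+2$, Lemma~\ref{lmm:pilot}(b) then gives
\[
\E\gamma(x)^r\lesssim1+\lambda^{-r}\sum_{y\in L^{-1}\Z^d}e^{-h|y|}\lesssim1+\lambda^{d-r}\lesssim1 .
\]

\emph{Step 2: approximation.} Let $\bar P$ be the Taylor polynomial of $u$ at $0$ of degree $q$. For $|a|\le k$, let $j=q+1-|a|\ge22L^2/\log\lambda$. Then
\[
|\partial^a(u-\bar P)(x)|\le\frac32nh^k\frac{(h|x|)^j}{j!}e^{h|x|},\qquad w=\frac{\gamma\varphi}G\le\frac{\gamma\varphi}n\,e^{h|x|+h^2/2}.
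\]
Use $|x|^{2j}\le8^jj!\,e^{|x|^2/8}$, $3h|x|\le|x|^2/8+18h^2$ and $\E\gamma(x)\lesssim1$. This gives
\[
\E\|\partial^a(u-\bar P)\|_w^2\lesssim ne^{19h^2}\frac{(8h^2)^j}{j!}\le n^{20}\Big(\frac{8eh^2}j\Big)^j\le n^{20}\lambda^{-j}\le n^{20}e^{-22L^2}\le1 .
\]
By Lemma~\ref{lmm:series}, $\E\|\partial^a(\hat P-u)\|_w^2\lesssim q^{|a|+d}$ for $|a|\le k$.

\emph{Step 3: the ratio.} Let $\Omega=B_{L-h}$. By \eqref{eq:tail},
\[
\int_{\Omega^c}\calR_1\le4\ell_{\max}^2\,n\,\PP(|Z|>2\sqrt{\log n})\lesssim\ell_{\max}^2 .
\]
On $\Omega$ we have $V\le\ell_{\max}^2$, and $\bar F\le2^dF$ by Lemma~\ref{lmm:pilot}(a). So $\varphi^2/F\le2^dw$ at the points of $\Omega$ where $\tilde F\le\bar F$. For a function $g$, write $[g]^2=(\ell(\partial)g)^2+\ell_{\max}^2g^2$. Lemma~\ref{lmm:clip} gives, on $\Omega$,
\[
F(\hat t-t)^2\lesssim[\hat P-u]^2w+\frac{\varphi^2[u-G]^2}F+\ell_{\max}^2F\ind{\tilde F>\bar F}.
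\]
The first term has expected integral $O(q^{k+d})$ by Step 2. By independence of the labels, the second has expectation at most $\ell_{\max}^2\sum_i\varphi_{\theta_i}^2/F\le\ell_{\max}^2$. The third has expectation $O(\ell_{\max}^2\lambda L^d)$ by Lemma~\ref{lmm:pilot}. Hence
\[
\int\calR\lesssim q^{k+d}+h^{2k}\lambda L^{2d}\le q^{k+d}+L^{2k+2d}/\lambda\lesssim q^{k+d}.
\]
Lemma~\ref{lmm:cross} completes the proof.
\end{proof}

\subsection{Proofs of the minimax upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:ball} (upper bound)]
By Lemma~\ref{lmm:EB}, it suffices to bound $\Comp_n(h)$. For $h\le\sqrt{\log n}$, use Lemma~\ref{lmm:global} with radius $\max\{h,1\}$. For $h>\sqrt{\log n}$, apply Theorem~\ref{thm:oracle} with $L^2=40\log(e+n/h^d)$ and $R=\max\{h,L\}\lesssim h$. Since $ne^{-L^2/40}\le h^d$, the regret is $O(h^{2k+d-2}L^{d+2})$. By \eqref{eq:crude}, the estimator $\hat T_i=\ell_0(X_i)$ has total risk $O(nh^{2k-2})$. Use whichever estimator has the smaller bound.
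\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails} (upper bound)]
By Lemma~\ref{lmm:EB}, it suffices to bound the mean of the compound regret over $\theta_1^n\sim\pi^{\otimes n}$.

\paragraph{The case $\alpha\le2$.} Apply Theorem~\ref{thm:oracle} with $L=\sqrt{40\log n}$ and $R=L+\sigma(2\log n)^{1/\alpha}\asymp(\log n)^{1/\alpha}$. We have $\pi(|\theta|>R)\le2n^{-2}$. By Cauchy--Schwarz, $\E_\pi[|\theta|^{2k-2}\ind{|\theta|>R}]\lesssim1/n$. The regret is therefore $O(R^{2k+d-2}L^{d+2})$, as claimed.

\paragraph{The case $\alpha>2$.} Use $\hat T_{\mathsf{glob},h}$ with $h=\sigma(4\log n)^{1/\alpha}$, which lies in $[1,\sqrt{\log n}]$ for large $n$. When $\max_i|\theta_i|\le h$, Lemma~\ref{lmm:global} gives the bound $\Psi_n(h)\asymp(\log n/\log\log n)^{k+d}$. The complementary event has probability at most $2n^{-3}$. On it the compound regret is at most $2\sum_i(\ell_{\max}^2+\ell(\theta_i)^2)$. By Cauchy--Schwarz, this event contributes $O(h^{2k}n^{-1/2})$.

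\paragraph{The moment class.} Let $R=n^{1/(p+d)}$ and $R_j=2^{-j}R$. Let $j_0$ be the first index with $R_{j_0}\le\sqrt R$. Define a rule piecewise:
\begin{itemize}
\item outside $B_R$, use $\ell_0$;
\item on the shell $\mathcal S_j=B_{R_j}\setminus B_{R_{j+1}}$, for $0\le j<j_0$, use $\hat t_{L_j}$ with $L_j^2=40(p+d)(j+1)$;
\item on $B_{R_{j_0}}$, use $\hat t_L$ with $L^2=40\log n$.
\end{itemize}
We bound the mean of $\int\calR$ on each region.

Outside $B_R$, either $|\theta|>R/2$ or $|Z|>R/2$. By \eqref{eq:crude}, \eqref{eq:tail} and $p\ge2k-2$, this region contributes at most a constant times
\[
n\,\E\big[(1+|Z|)^{2k}(1+|\theta|)^{2k-2}(\ind{|\theta|>R/2}+\ind{|Z|>R/2})\big]\lesssim nR^{2k-2-p}=R^{2k+d-2}.
\]
By Lemma~\ref{lmm:local} and \eqref{eq:lattice}, the innermost ball contributes $O(R^{(2k+d-2)/2}(\log n)^{d+1})$, which is of smaller order.

Now let $j<j_0$. For large $n$ we have $L_j\le R_j/4$. The $O(R_j^d)$ cubes that meet $\mathcal S_j$ then have centers with $R_j/4\le|z|\le2R_j$. The sum of $e^{-L_j|\theta-z|/40}$ over these centers is $O(1)$ by \eqref{eq:lattice}. When $|\theta|\le R_j/8$, it is $O(R_j^de^{-R_j/320})$. By Markov's inequality, its mean under $\pi$ is therefore $O(R_j^{-p})$. Also, $ne^{-L_j^2/40}\le R_j^{p+d}$. Lemma~\ref{lmm:local} gives
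\[
\E\int_{\mathcal S_j}\calR\lesssim R_j^{2k-2}\big(R_j^dL_j^{2d+2}+R_j^d\big)\lesssim2^{-j}(j+1)^{d+1}R^{2k+d-2}.
\]
Sum over $j$ and apply Lemma~\ref{lmm:cross}. The regret is $O(R^{2k+d-2})=O(n^{(2k+d-2)/(p+d)})$.
\end{proof}

\appendix

\section{Technical proofs for the regret--Hellinger inequality}\label{app:RH}

Between two atoms at distance $2L$, the reciprocal of the mixture density contains a factor $1/\cosh(L(x-x_0))$. We perturb the density near $x_0$ by an oscillation of frequency about $L\log L$. In this appendix $L\to\infty$, and constants depend on $k$ and $s$. Let $\varrho$ be the probability density proportional to $1/\cosh y$.

\begin{lemma}\label{lmm:cos}
For large $L$, there are $\omega\asymp\log L$ and a finite real sum $S(y)=\sum_jc_je^{b_jy}$, with $0\le b_j\le1$ and $\sum_j|c_j|\le e^{L^2}$, such that
\[
\big\|\partial_y^r\big(S(y)-\cos\omega y\big)\big\|_\varrho\to0\qquad(0\le r\le k).
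\]
\end{lemma}
\begin{proof}
Let $\beta=1/(2\arctan1)$, so that $\int e^{\beta ty}\varrho(y)\,dy=1/\cos t$ for small $t$. The Meixner--Pollaczek polynomials are defined by
\[
\sum_{j\ge0}P_j(y)\zeta^j=(1+\zeta^2)^{-1/2}e^{\beta y\arctan\zeta}\qquad(|\zeta|<1).
\]
The product of the generating functions at small real $\zeta,\zeta'$ has $\varrho$-integral $1/(1-\zeta\zeta')$. So the $P_j$ are orthonormal in $L_2(\varrho)$. Differentiating in $y$ gives $P_j'=\beta(P_{j-1}-P_{j-3}/3+\cdots)$. Hence differentiation has norm at most $j$ on $\Poly_j$.

Let $q=\lfloor\sqrt L\rfloor$, $\omega_0=\frac14\log q$ and $\omega=\beta\omega_0$. Take $\zeta=\mathrm i\tanh\omega_0$, so that $|\zeta|\le1-q^{-1/2}$. Then $e^{\mathrm i\omega y}=(\cosh\omega_0)^{-1}\sum_jP_j(y)\zeta^j$. Let $P$ be the real part of this expansion truncated at $j=q$. For $r\le k$,
\[
\|\partial_y^r(P-\cos\omega y)\|_\varrho\le\sum_{j>q}j^k(1-q^{-1/2})^j\to0 .
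\]
Cauchy's estimate on $|\zeta|=1/2$, $|y|=1$ shows that the coefficients of $P$ are $O(2^q)$.

Let $\eta=e^{-L}$ and $S(y)=P((e^{\eta y}-1)/\eta)$. This is a combination of the functions $e^{j\eta y}$, $0\le j\le q$. For large $L$, its coefficients have absolute sum at most $Cq(4/\eta)^q\le e^{L^2}$. For complex $y$, the number $(e^{\eta y}-1)/\eta$ has modulus at most $|y|e^{\eta|y|}$ and differs from $y$ by at most $\eta|y|^2e^{\eta|y|}$. Hence
\[
|S(y)-P(y)|\le Cq^22^q\eta\,(1+|y|)^{q+1}e^{q\eta|y|}\le\eta\,(Cq)^{q+3}e^{|y|/4}=o(1)\,e^{|y|/4}.
\]
By Cauchy's estimate, the same bound holds for the first $k$ derivatives. Since $e^{|y|/4}\in L_2(\varrho)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
For a finitely supported signed measure $\mu$, write $G_\mu(x)=\int e^{\theta x-\theta^2/2}d\mu(\theta)$. Let $A=1+1/s$, $x_0=AL$ and $y=L(x-x_0)$. Put $\mu_0=\delta_0+e^{-2L^2/s}\delta_{2L}$. Then $G_0:=G_{\mu_0}=1+e^{2y}$, and
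\begin{equation}\label{eq:change}
\frac{\varphi(x)}{G_0(x)}\,dx=\kappa\,e^{-(A+1)y}e^{-y^2/(2L^2)}\varrho(y)\,dy,\qquad\kappa\asymp\frac{\varphi(x_0)}L .
\end{equation}
With $S$ from Lemma~\ref{lmm:cos}, put
\[
g(x)=e^{(A+1)y/2}S(y)=\sum_jc_je^{\vartheta_j(x-x_0)},\qquad\vartheta_j=L\Big(\frac{A+1}2+b_j\Big)\in[0,2x_0].
\]
Then $g=G_\nu$ for $\nu=\sum_jc_je^{\vartheta_j^2/2-\vartheta_jx_0}\delta_{\vartheta_j}$, which has total variation at most $e^{L^2}$. Let $\nu_\pm$ be its positive and negative parts. Let $\tau=e^{-(2+2A^2/s)L^2}$ and $\mu_\pm=\mu_0+\tau\nu_\pm$. For large $L$, the masses of $\mu_\pm$ lie in $[1,2]$. Let $\pi'$ and $\pi$ be the normalizations of $\mu_+$ and $\mu_-$. Both belong to $\SubG(s)$, because
\[
\mu_\pm(|\theta|\ge t)\le e^{-2L^2/s}\ind{t\le2L}+\tau e^{L^2}\ind{t\le2AL}\le2e^{-t^2/(2s)}\qquad(t>0).
\]

\emph{Hellinger distance.} Write $G_\pm=G_{\mu_\pm}$. Then $G_\pm\ge G_0$ and $G_+-G_-=\tau g$. Normalizing $\sqrt{\varphi G_\pm}$ amounts to projecting it onto the unit ball of $L_2$, which does not increase distances. By \eqref{eq:change},
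\[
\epsilon^2\le\tau^2\int g^2\frac\varphi{G_0}\le\tau^2\kappa\|S\|_\varrho^2\le2\tau^2\kappa=:\bar\epsilon^{\,2},\qquad\log(1/\bar\epsilon)\asymp L^2 .
\]

\emph{Regret.} The two Bayes rules are $G_\pm^{(k)}/G_\pm$. Hence
\[
t_{\pi'}-t_\pi=\tau\,\frac{g^{(k)}-t_\pi g}{G_+},\qquad0\le t_\pi\le(2AL)^k .
\]
On $|y|\le1$ we have $G_+\le G_0+\tau e^{L^2+2A}\le2G_0$. Also $f_\pi\ge\varphi G_0/2$. By the Leibniz rule,
\[
g^{(k)}-t_\pi g=L^ke^{(A+1)y/2}\Big[S^{(k)}(y)+O\Big(\sum_{r<k}|S^{(r)}(y)|\Big)\Big].
\]
By Lemma~\ref{lmm:cos}, the norm of the bracket in $L_2([-1,1],\varrho)$ is at least $c\omega^k-C\omega^{k-1}\gtrsim\omega^k$. Using \eqref{eq:change} again,
\[
\int(t_{\pi'}-t_\pi)^2f_\pi\gtrsim\tau^2\kappa L^{2k}\omega^{2k}\asymp\bar\epsilon^{\,2}\Big(\log\frac1{\bar\epsilon}\Big)^k\Big(\log\log\frac1{\bar\epsilon}\Big)^{2k}.
\]
In particular $\epsilon>0$. The last expression is increasing in $\bar\epsilon$ near zero, and $\epsilon\le\bar\epsilon\to0$. This proves the theorem.
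\end{proof}

\section{Compound decision problem in the Poisson model}\label{app:poisson}

Cross-fitting also gives the upper bound that matches the Poisson lower bound in \cite[Appendix F]{KPT26}.

\begin{prop}
Let $X_i\sim\mathrm{Poi}(\theta_i)$ and $\ell(\theta)=\theta^k$, and fix $h>0$. For large $n$, the minimax compound regret over $\theta_1^n\in[0,h]^n$ is of order $(\log n/\log\log n)^{k+1}$, with constants depending on $h$ and $k$.
\end{prop}
\begin{proof}
By \cite[Theorem 1]{KPT26}, the minimax total regret over priors on $[0,h]$ has this order. Lemma~\ref{lmm:EB} holds for any observation model, so the lower bound follows.

The proof of Lemma~\ref{lmm:cross} used only that $\varphi_\theta\le1$. It therefore applies with $\varphi_\theta$ the Poisson mass function and with sums in place of integrals. Let $\hat F(x)=3\,\#\{i:\xi_i=1,\ X_i=x\}$. This has mean $F(x)$ and variance at most $3F(x)$. Write $(x+1)_k=(x+1)\cdots(x+k)$. The oracle rule is $t(x)=(x+1)_kF(x+k)/F(x)\in[0,h^k]$. We use the clipped Robbins rule
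\[
\hat t(x)=\clip\big((x+1)_k\hat F(x+k)/\hat F(x);\,h^k\big).
\]
Wherever $F(x)>0$, Lemma~\ref{lmm:clip} and $V\le h^{2k}$ give
\[
\calR_2(x)\lesssim\frac{(x+1)_k^2F(x+k)}{F(x)}+h^{2k}\le(x+1)_kh^k+h^{2k}.
\]
Points with $F(x)=0$ contribute nothing. Choose $x_0\asymp\log n/\log\log n$ with $\PP(\mathrm{Poi}(h)>x_0)\le1/n$. Then $\sum_{x\le x_0}\calR_2(x)\lesssim x_0^{k+1}$ and $\sum_{x>x_0}\calR_1(x)\le4h^{2k}$, which proves the upper bound.
\end{proof}

\end{document}
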